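\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\LL}{\mathbf L}
\newcommand{\Ga}{\mathbf\Gamma}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\genus}{genus}

\title{Orthogonal polynomials and diffusion operators on bounded plane domains:
a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which bounded domains of $\R^2$ carry a symmetric diffusion operator whose eigenvectors
are orthogonal polynomials, ordered by the usual degree? Bakry, Orevkov and Zani showed
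that, modulo affine maps, there are ten such domains and one family depending on a
parameter. We give a short self-contained proof. The (co)metric of the operator induces
a quadratic differential on each component of the boundary where it does not vanish
identically. This differential has no zeros. Hence the component is rational and the
differential has four poles, whose position yields the list. Dual curves, Pl\"ucker
formulas and the classification of singularities are not needed.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Content of the paper}

Let $\Omega$ be a bounded domain in the plane. Can one find a probability measure $\mu$
on $\Omega$ and an elliptic operator
\begin{equation}\label{eq.L}
   \LL f=\sum_{ij}g^{ij}\partial_{ij}f+\sum_i h^i\partial_i f
\end{equation}
such that $\mathcal L^2(\mu)$ has an orthonormal basis of polynomials, ordered by total
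degree, each of which is an eigenvector of $\LL$?

On a bounded interval, the corresponding question leads to the Jacobi polynomials
\cite{Bochner,Mazet}. In the plane, Krall and Sheffer \cite{KS} treated the case where the
eigenvalue depends on the degree alone; the bounded domains are then the triangle and the
disk (see \cite{Xu} for recent work in higher dimension). Koornwinder \cite{Koorn} studied
two further examples, the parabola with two tangents and the deltoid. The complete answer
is the main theorem of Bakry, Orevkov and Zani \cite[Thm.~3.1]{BOZ}, surveyed in
\cite{Bakry}. Our aim is a simpler proof of that theorem, stated below as
Theorem~\ref{thm.main}. The hypotheses are unchanged. In particular, no regularity of
$\partial\Omega$ is assumed.

The proof in \cite{BOZ} first shows that $\partial\Omega$ lies on an algebraic curve of
degree at most $4$, to which the rows of $g=(g^{ij})$ are tangent. It then restricts the
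local branches of this curve by Newton polygons, enumerates the possible curves with
Pl\"ucker formulas and projective duality, solves linear systems for $g$, and selects the
real forms. Orevkov follows the same strategy for weighted degrees \cite{Or1} and for
developable boundaries in dimension $3$ \cite{Or2}. Soukhanov \cite{Sou1,Sou2} explains the
geometry of the models whose boundary has maximal degree, without deriving the list. We
know of no other proof of the classification.

\subsection{The method}

Along a component $t\mapsto(x(t),y(t))$ of the complexified boundary, tangency means that
\[
   (g^{11},g^{12},g^{22})=\phi(t)\,(\dot x^2,\ \dot x\dot y,\ \dot y^2).
\]
The local analysis in \cite[Lem.~3.3]{BOZ} eliminates $\phi$ from this relation. We keep
it, because $dt^2/\phi$ is a globally defined quadratic differential. It has no zeros, it
has at least a double pole at each point at infinity, and it has a pole wherever the branch
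meets another one. Its degree therefore gives
\[
   2\,\#\{\text{places at infinity}\}+\#\{\text{crossings}\}\le 4-4\genus .
\]
For a bounded domain only two possibilities remain: either $x$ and $y$ are polynomials and
$\phi=1-t^2$, as for the Jacobi operator, or they are trigonometric polynomials and the
component has no crossing. A few coefficient comparisons then give the list.

The first stage also becomes shorter. The flows of the rows of $g$ preserve the support of
$\mu$, and this gives the tangency without any study of the density of $\mu$ or of
irregular boundaries. The argument is a deterministic relative of the support theorem
\cite{SV} and of the invariance conditions for polynomial diffusions \cite[\S5]{FL}.

No result of \cite{BOZ} is assumed. We do borrow from that paper the algebraic formulation
of the problem, the division into cases by the degrees of the components, the treatment of
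a branch of multiplicity $3$ in Lemma~\ref{lem.orders}, and the matrices of
Table~\ref{tab.g}. We do not revisit its other results, which concern the admissible
measures, the geometric origin of the models and the unbounded solutions.

Section~\ref{sec.red} contains the reduction to algebra. Section~\ref{sec.class} shows that
the list is exhaustive, and Section~\ref{sec.models} that every domain in it occurs.

\section{Diffusions and algebraic boundaries}\label{sec.red}

\subsection{General setting}

The coordinates are written $(x_1,x_2)$ or $(x,y)$, and $\cP_n$ is the space of polynomials
of degree at most $n$. The terminology is that of \cite{BOZ}. A \emph{natural domain} is a
non-empty connected open set equal to the interior of its closure.

\begin{definition}[DOP problem]
Consider a natural domain $\Omega\subset\R^2$, a probability measure $\mu$ with smooth
positive density on $\Omega$, and an operator \eqref{eq.L} with smooth coefficients on
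$\Omega$, where $g$ is symmetric and positive definite. The triple $(\Omega,\LL,\mu)$
solves the DOP problem if $\mathcal L^2(\mu)$ has an orthonormal basis of polynomial
eigenvectors of $\LL$ which contains a basis of each $\cP_n$.
\end{definition}

When $\Omega$ is bounded, polynomials are dense in $\mathcal L^2(\mu)$. By the spectral
theorem in finite dimension, the condition then says that $\LL$ preserves each $\cP_n$ and
is symmetric on polynomials. It is invariant under affine maps. We set
\[
   \Ga(u,v)=\sum_{ij}g^{ij}\partial_iu\,\partial_jv
           =\tfrac12\big(\LL(uv)-u\LL v-v\LL u\big),
   \qquad V_i=\Ga(x_i,\cdot)=\sum_j g^{ij}\partial_j,
\]
and we write $(a,b,c)=(g^{11},g^{12},g^{22})$ and $\Delta=ac-b^2$. For a solution we have
$h^i=\LL x_i\in\cP_1$ and $g^{ij}=\Ga(x_i,x_j)\in\cP_2$. Thus all the coefficients extend
to the whole plane, and $\Delta$ is a polynomial of degree at most $4$ with no zero in
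$\Omega$.

\subsection{The boundary equation}

\begin{lemma}\label{lem.flow}
If $(\Omega,\LL,\mu)$ solves the DOP problem and $\Omega$ is bounded, then the flows of
$V_1$ and $V_2$ preserve $\partial\Omega$.
\end{lemma}

\begin{proof}
For a polynomial $f$, symmetry gives $\int\LL(x_if)\,d\mu=0$ and
$\int x_i\LL f\,d\mu=\int h^if\,d\mu$. Hence
\begin{equation}\label{eq.ipp}
   \int (V_if+h^if)\,d\mu=0 .
\end{equation}
By $C^1$ approximation on a compact set, this holds for every smooth $f$ on $\R^2$.
Multiply $V_i$ by a cut-off function equal to $1$ near $\overline\Omega$, so that its flow
$\Phi^i_s$ exists for all $s\in\R$, and put
\[
   f_s=(f\circ\Phi^i_s)\,\exp\int_0^s h^i\circ\Phi^i_r\,dr .
\]
The maps $f\mapsto f_s$ form a group with generator $V_i+h^i$, that is,
$\partial_sf_s=V_if_s+h^if_s$. By \eqref{eq.ipp}, $\int f_s\,d\mu$ does not depend on $s$.

Suppose that $P\in\overline\Omega$ and $\Phi^i_s(P)\notin\overline\Omega$. Take $f\ge0$
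vanishing on $\overline\Omega$ and positive at $\Phi^i_s(P)$. Then
$\int f_0\,d\mu=0<\int f_s\,d\mu$, a contradiction. So the homeomorphisms $\Phi^i_s$
preserve $\overline\Omega$, hence its interior $\Omega$, and hence $\partial\Omega$.
\end{proof}

\begin{proposition}[cf.\ {\cite[Thm.~2.21]{BOZ}}]\label{prop.red}
{\rm(a)} Let $(\Omega,\LL,\mu)$ solve the DOP problem, with $\Omega$ bounded. Then $\Delta$
has a non-constant square-free factor $F$ such that:
\begin{itemize}
\item $\Omega$ is a connected component of $\R^2\setminus\{F=0\}$;
\item each irreducible factor of $F$ over $\C$ is real and has infinitely many zeros on
      $\partial\Omega$;
\item $F$ divides $V_1F$ and $V_2F$.
\end{itemize}
{\rm(b)} Let $\Omega$ be the interior of a piecewise smooth Jordan curve. Let $g$ have
entries in $\cP_2$ and be positive definite on $\Omega$, with $V_1$ and $V_2$ tangent to
$\partial\Omega$. Then $\Omega$ carries a solution.
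\end{proposition}

\begin{proof}
(a) If $V_1$ and $V_2$ were independent at $P\in\partial\Omega$, the points
$\Phi^1_r\Phi^2_s(P)\in\partial\Omega$ would fill a neighbourhood of $P$. This is
impossible, so $\Delta=0$ on $\partial\Omega$.

Let $F$ be the product of the distinct irreducible factors of $\Delta$ with infinitely many
zeros on $\partial\Omega$. By B\'ezout's theorem each of them is proportional to its
conjugate, and we take it real. Then $F$ vanishes at all but finitely many points of
$\partial\Omega$. The boundary of a natural domain has no isolated point, so $F=0$ on
$\partial\Omega$. Since $F$ has no zero in $\Omega$, the first assertion follows. By
Lemma~\ref{lem.flow}, $V_iF=0$ on $\partial\Omega$, so every irreducible factor of $F$
divides $V_iF$.

(b) Take $\LL f=\operatorname{div}(g\nabla f)$ and the normalized Lebesgue measure. Then
$\LL$ preserves $\cP_n$. As $g\nabla v$ is tangent to $\partial\Omega$, Green's formula
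gives $\int u\LL v\,d\mu=-\int\Ga(u,v)\,d\mu$ for polynomials $u,v$, and this is symmetric.
\end{proof}

\section{The bounded solutions}\label{sec.class}

\begin{theorem}[Bakry, Orevkov, Zani]\label{thm.main}
A bounded natural domain in $\R^2$ carries a solution of the DOP problem if and only if it
is affinely equivalent to the unique bounded component of $\R^2\setminus\{F=0\}$, for one of
the polynomials $F$ in Table~\ref{tab.F}. No two of these domains are affinely equivalent.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{rll}
\hline
     & Boundary & $F$\\
\hline
(1)  & triangle & $xy(1-x-y)$\\
(2)  & square & $(1-x^2)(1-y^2)$\\
(3)  & circle & $1-x^2-y^2$\\
(4)  & coaxial parabolas & $(1-x^2+y)\big(\lambda(1-x^2)-y\big)$, \ $-1<\lambda\le1$\\
(5)  & parabola, tangent and axis & $y(1-x)(x^2-y)$\\
(6)  & parabola and two tangents & $(x^2-y)\big((1+y)^2-4x^2\big)$\\
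(7)  & nodal cubic & $x^2(1-x)-y^2$\\
(8)  & cuspidal cubic and secant & $(x^3-y^2)(1-x)$\\
(9)  & cuspidal cubic and tangent & $(x^3-y^2)(2y-3x+1)$\\
(10) & swallow tail & $y^2-y^3+18x^2y-16x^2-27x^4$\\
(11) & deltoid & $27-18(x^2+y^2)-(x^2+y^2)^2+8x^3-24xy^2$\\
\hline
\end{tabular}
\caption{The boundaries. In (5), any line parallel to the axis is affinely equivalent to it.}
\label{tab.F}
\end{table}

The ``only if'' part follows from Propositions~\ref{prop.quartic}--\ref{prop.lines}; the
rest is proved in Section~\ref{sec.models}. In this section we fix a bounded solution and
the polynomial $F$ of Proposition~\ref{prop.red}(a). The curve $Z=\{F=0\}\subset\C^2$ has
degree at most $4$, and $V_1,V_2$ are tangent to it. We say that $Z$ \emph{is} one of the
curves (1)--(11) when it becomes so after a real affine change of coordinates.

\subsection{A preliminary study of the components}

Apart from B\'ezout's theorem, we need two textbook facts (see \cite{BK}). First, an
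irreducible plane curve $C$ is parametrized, injectively outside a finite set, by a pair
$\gamma=(x,y)$ of meromorphic functions on a compact Riemann surface $X$. The points of $X$
are called \emph{places}. The poles of $\gamma$ are the \emph{infinite} places, and $\deg C$
is the number of poles, with multiplicity, of a generic linear combination of $x$ and $y$.
The other places $\tau$ correspond to the local branches of $C$, and $\gamma(\tau)$ is the
\emph{centre} of $\tau$. Second, the divisor of a non-zero meromorphic quadratic
differential on $X$ has degree $4\genus(X)-4$.

A finite place of a component of $Z$ is a \emph{crossing} if it shares its centre with
another place, of the same component or of a different one.

\begin{lemma}\label{lem.sing}
The matrix $g$ vanishes at every singular point of $Z$.
\end{lemma}

\begin{proof}
Since $F$ divides $V_iF$, the local holomorphic flow of $V_i$ multiplies $F$ by a
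non-vanishing function. It therefore preserves the set $\{F=dF=0\}$. This set is finite, so
its points are fixed.
\end{proof}

If $g$ vanishes identically on a component $C$ of $Z$, the square of the equation of $C$
divides $\Delta$. This can happen only when
\begin{equation}\label{eq.exc}
   Z=C\ \text{is a conic},\qquad\text{or}\qquad C\ \text{is a line and}\ \deg F\le3 .
\end{equation}
For the rest of this subsection, $C$ is a component to which \eqref{eq.exc} does not apply.
Let $t$ be a local coordinate on $X$, and let a dot denote $d/dt$. Both rows of the
symmetric matrix $g$ are proportional to $\dot\gamma$. So there is a meromorphic function
$\phi\not\equiv0$ such that, on $C$,
\begin{equation}\label{eq.phi}
   (a,b,c)=\phi\,(\dot x^2,\dot x\dot y,\dot y^2),
   \qquad\text{that is,}\qquad \Ga(u,v)=\phi\,\dot u\dot v .
\end{equation}
The quadratic differential $dt^2/\phi$ depends neither on $t$ nor on the affine
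coordinates. Hence
\begin{equation}\label{eq.count}
   \sum_{\tau\in X}\ord_\tau\phi=4-4\genus(X),
\end{equation}
where each order is computed in a local coordinate at $\tau$.

\begin{lemma}\label{lem.orders}
The order of $\phi$ is at least $2$ at an infinite place, at least $1$ at a crossing, and at
least $0$ everywhere.
\end{lemma}

\begin{proof}
Put $k=\ord_\tau\phi$. Suppose that $\tau$ is infinite and that $x$, say, has the pole of
larger order $m$. Then $\dot x^2$ has a pole of order $2m+2$, whereas $a\in\cP_2$ has a pole
of order at most $2m$. Thus $k\ge2$.

Suppose that $\tau$ is finite. If $\dot\gamma(\tau)\ne0$, then $k\ge0$ by \eqref{eq.phi}, and
$k\ge1$ at a crossing by Lemma~\ref{lem.sing}. Otherwise, choose complex affine coordinates
such that $x$ and $y$ vanish at $\tau$ to orders $p<q$. By B\'ezout's theorem,
$2\le p<q\le\deg C\le4$. The orders of $a,b,c$ at $\tau$ are
\[
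   k+2p-2,\qquad k+p+q-2,\qquad k+2q-2 .
\]
If $(p,q)=(3,4)$, these are three consecutive integers. No polynomial in $x,y$ has order
$1$, $2$ or $5$ at $\tau$, so $k\ge2$ (as in \cite[Lem.~3.4(i)]{BOZ}).

If $p=2$, then $a$ vanishes at the origin by Lemma~\ref{lem.sing}. Its order is therefore at
least $2$, and $k\ge0$. Assume $k=0$; we must show that $Z$ has no other branch at the
origin. If $q=4$, then $Z=C$, and $\tau$ accounts for all four intersections of $Z$ with the
line $y=0$. If $q=3$, then $b$ and $c$ have orders $3$ and $4$. So the linear part of $b$ is
$\beta y$ with $\beta\ne0$, and that of $c$ is zero. The lowest term of $\Delta$ is then
$-\beta^2y^2$. Thus $Z$ has multiplicity at most $2$ at the origin, and $\tau$ accounts for
all of it.
\end{proof}

\begin{proposition}\label{prop.types}
The surface $X$ is the Riemann sphere. For a suitable coordinate $t$, and after multiplying
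$g$ by a constant, $C$ is of one of the following two types.
\begin{itemize}
\item[\rm(P)] The functions $x,y$ are real polynomials in $t$, $\phi=1-t^2$, and the
     crossings are exactly $t=1$ and $t=-1$.
\item[\rm(T)] The functions $x,y$ are Laurent polynomials in $t$ which are real for $|t|=1$,
     $\phi=-t^2$, and there is no crossing.
\end{itemize}
\end{proposition}

\begin{proof}
There is at least one infinite place. By \eqref{eq.count} and Lemma~\ref{lem.orders}, the
genus is $0$ and the orders of $\phi$ add up to $4$. Complex conjugation acts on $X$; call
its fixed points real places. Let $I$ be the set of real places with centre on
$\partial\Omega$. It is compact because $\Omega$ is bounded. It is infinite because
$C\cap\partial\Omega$ is. In particular, the real places form a circle.

We claim that a place $\tau\in I$ which is not a crossing is interior to $I$ in this circle.
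Near $\gamma(\tau)$, the curve $Z$ is the injective image of a neighbourhood of $\tau$, so
$Z\cap\R^2$ is a single arc, parametrized by the real places near $\tau$. This arc cuts a
small disk into two parts and lies in the boundary of both. One part meets $\Omega$, and is
therefore contained in $\Omega$. Thus the arc lies in $\partial\Omega$, as claimed.

Suppose that some infinite place is real. Choose $t$ so that this place is $\infty$ and the
real places are $\R\cup\{\infty\}$. By the claim, $\min I$ and $\max I$ are two distinct
crossings, and we move them to $\mp1$. Together with $\infty$, they use up the total order
$4$. So there is no other crossing, infinite place or zero of $\phi$, and we have (P).

Otherwise the infinite places come in conjugate pairs, and one pair uses up the total order.
Send this pair to $0,\infty$ and the real places to $|t|=1$. This gives (T).
\end{proof}

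In type (T) the poles at $0$ and $\infty$ have equal orders, so $\deg C$ is even. In type
(P), we write $\deg_tu$ for the degree of $u\circ\gamma$, and we always choose real affine
coordinates with $\deg_tx<\deg_ty=\deg C$.

\begin{lemma}\label{lem.gap}
Let $C$ be of type {\rm(P)}, and let $u$ be an affine function equal to
$t^r+\alpha t^{r-1}+\cdots$ on $C$, with $\alpha\ne0$. Then the element $\Ga(u,u)+r^2u^2$ of
$\cP_2$ has $\deg_t$ equal to $2r-1$.
\end{lemma}

\begin{proof}
We have $(1-t^2)\dot u^2+r^2u^2=\dot u^2+(ru-t\dot u)(ru+t\dot u)=2r\alpha\,t^{2r-1}+\cdots$.
\end{proof}

\subsection{Quartic factor of $F$}

\begin{proposition}\label{prop.quartic}
If $Z$ is an irreducible quartic, it is {\rm(10)} or {\rm(11)}.
\end{proposition}

\begin{proof}
\emph{Type} (P). The two crossings must have the same centre, which we take as the origin.
Then $t^2-1$ divides $x$ and $y$, so $\deg_tx$ is $2$ or $3$.

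If $\deg_tx=2$, we may assume that $x=t^2-1$ and $y=(t^2-1)(t^2+\alpha t)$. No element of
$\cP_2$ has $\deg_t=7$, so $\alpha=0$ by Lemma~\ref{lem.gap}. Then $\gamma(t)=\gamma(-t)$ for
all $t$, which is impossible.

Thus we may assume that $x=(1-t^2)(t+\alpha)$. The monomials $1,x,y,x^2,xy,y^2$ have
$\deg_t=0,3,4,6,7,8$. Since $5$ is missing, $\alpha=0$. Then
\[
   a+9x^2=(1-t^2)\big((1-3t^2)^2+9t^2(1-t^2)\big)=1+2t^2-3t^4 .
\]
This element of $\cP_2$ has $\deg_t=4$, so it is an affine function which involves $y$.
Taking it as the new coordinate $y$, we obtain
\begin{equation}\label{eq.swallow}
   x=t-t^3,\qquad y=1+2t^2-3t^4 .
\end{equation}

\emph{Type} (T). Here $\gamma(e^{i\theta})$ is a real trigonometric polynomial of degree $2$.
Its first harmonic $e_1\cos\theta+e_2\sin\theta$ equals
$\frac12\big(\gamma(e^{i\theta})-\gamma(-e^{i\theta})\big)$, which never vanishes because
there is no crossing. So $(e_1,e_2)$ is a basis of $\R^2$. In this basis, and after a
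translation, the functions $z=x+iy$ and $w=x-iy$ are
\[
   z=t+\alpha t^2+\beta t^{-2},\qquad w=t^{-1}+\bar\beta t^2+\bar\alpha t^{-2},
   \qquad(\alpha,\beta)\ne(0,0).
\]
Hence
\begin{equation}\label{eq.T}
   \Ga(z,z)+4z^2=(2z-t\dot z)(2z+t\dot z)=4\alpha t^3+3t^2+16\alpha\beta+12\beta t^{-1}.
\end{equation}
The left side is a polynomial of degree at most $2$ in $z,w$. Let $Q$ be its quadratic part,
and put $A=(\alpha,\bar\beta)$ and $B=(\beta,\bar\alpha)$. The coefficients of
$t^4,t^3,t^{-3},t^{-4}$ give
\[
   Q(A)=0,\qquad \partial_zQ(A)=4\alpha,\qquad \partial_wQ(B)=0,\qquad Q(B)=0 .
\]
If $\beta=0$, Euler's identity gives $0=2Q(A)=4\alpha^2$, which is excluded. So $\beta\ne0$,
and Euler's identity at $B$ gives $dQ(B)=0$. Therefore $Q=\nu(\bar\alpha z-\beta w)^2$ for
some $\nu\in\C$. For such a form $Q(A)=0$ implies $dQ(A)=0$, so $\alpha=0$. Then
$Q(A)=\nu|\beta|^4$, so $Q=0$.

Thus \eqref{eq.T} is a combination of $1,z,w$. It can only be $12\beta w$, whence
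$|\beta|=\frac12$. Rotating $t$ and $z$ by the same angle, and doubling $z$, we obtain
\begin{equation}\label{eq.deltoid}
   x+iy=2e^{i\theta}+e^{-2i\theta}.
\end{equation}
The curves \eqref{eq.swallow} and \eqref{eq.deltoid} satisfy equations (10) and (11); see
Section~\ref{sec.metrics}.
\end{proof}

\subsection{Cubic factor of $F$}

\begin{proposition}\label{prop.cubic}
If $Z$ has a cubic component $C$, it is {\rm(7)}, {\rm(8)} or {\rm(9)}.
\end{proposition}

\begin{proof}
Since its degree is odd, $C$ is of type (P). If $\gamma(1)=\gamma(-1)$, we may assume that
$\gamma=(1-t^2,\,t-t^3)$, which is (7). A line in $Z$ could then meet $C$ only at the node,
although it has two crossings by Proposition~\ref{prop.types}. So $Z=C$.

Let $\gamma(1)\ne\gamma(-1)$. Then $Z$ contains a line $\ell=0$, and the set of roots of
$\ell\circ\gamma$ is $\{1,-1\}$. Up to a constant factor and the sign of $t$, this polynomial
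is $t^2-1$ or $t^3-t^2-t+1$. If $\deg_tx=1$, the monomials $1,x,y,x^2,xy,y^2$ have
$\deg_t=0,1,3,2,4,6$. The first form is then impossible because $\ell$ is affine, and the
second by Lemma~\ref{lem.gap}.

Hence $\deg_tx=2$. With $s=t-t_0$ for a suitable real $t_0$, we may assume that $x=s^2$ and
$y=s^3-\varepsilon s$. If $\varepsilon\ne0$, the places $s=\pm\sqrt\varepsilon$ are two
crossings with the same centre, contrary to our assumption. So $C$ is $y^2=x^3$. On $C$, the
function $\ell$ has no term of degree $1$ in $s$, and it has exactly two distinct roots, both
real. After rescaling, it is one of
\[
   s^2-1,\qquad (s-1)^2(2s+1),\qquad s^2(s-1).
\]
The first two give (8) and (9). In the third case $\ell=y-x$, and $\phi=s(1-s)$ up to a
constant factor. By \eqref{eq.phi}, $a=4(y-x^2)$ and $b=6(x^2-xy)$ on $C$, and hence
everywhere, since $C$ lies on no conic. Then $V_1\ell=b-a$ equals $4x(x-1)$ on the line
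$\ell=0$. This contradicts the tangency of $V_1$.
\end{proof}

\subsection{Quadratic factor of $F$}

\begin{proposition}\label{prop.conic}
If $Z$ has a conic component $C$, it is {\rm(3)}, {\rm(4)}, {\rm(5)} or {\rm(6)}.
\end{proposition}

\begin{proof}
If $Z=C$, the conic bounds $\Omega$, so it is an ellipse and we have (3). Otherwise, let $Z'$
be the union of the other components, and let $G$ be its equation, of degree $1$ or $2$.

\emph{Type} (T). We may take for $C$ the unit circle. The Laurent polynomial $G\circ\gamma$
has no zero in $\C\setminus\{0\}$ and is real for $|t|=1$, so it is constant. Hence $Z'$ is a
concentric circle. The polynomials $V_i(x^2+y^2)\in\cP_3$ vanish on both circles, so they are
zero. This gives $\Delta\equiv0$, a contradiction.

\emph{Type} (P). We may assume that $\gamma=(t,t^2)$. Then $Z'$ meets $C$ exactly at the
points $P_\pm=(\pm1,1)$.

Suppose that $Z'$ consists of two lines. Each of them is the chord $P_+P_-$, or else the
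tangent or the vertical line at one of $P_\pm$. Each has two crossings, by
Proposition~\ref{prop.types}. If one were the chord, the other would have only one crossing.
So one line passes through $P_+$, the other through $P_-$, and they meet each other. They are
therefore two tangents, or a tangent and a vertical line. These are (6) and (5), since every
affine change of $t$ is induced by an affine map preserving $C$.

Suppose that $Z'$ is an irreducible conic. It has crossings, so it is also of type (P). Let
$u$ be an affine function of degree $1$ in the parameter of $Z'$. We claim that $u$ depends
on $x$ alone. If not, we may assume that $u=t^2+\alpha t$ on $C$, and $(x,u)$ are affine
coordinates. In the parameter of $Z'$, the monomials $1,x,u,u^2,ux,x^2$ have degrees
$0,2,1,2,3,4$, while $\Ga(u,u)$ has degree $2$ by \eqref{eq.phi}. So $\Ga(u,u)$ is a
combination of $1,x,u,u^2$. On $C$ these have $\deg_t=0,1,2,4$, and Lemma~\ref{lem.gap} gives
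$\alpha=0$. But then $u(P_+)=u(P_-)$, although $u$ is injective on $Z'$. This proves the
claim.

Thus, if $Z'$ is an irreducible conic or a single line, it is the graph of a polynomial of
degree at most $2$ through $P_\pm$. After a translation, $C$ and $Z'$ are $y=-(1-x^2)$ and
$y=\lambda(1-x^2)$, with $\lambda\ne-1$. If $|\lambda|>1$, the map $y\mapsto-y/\lambda$
replaces $\lambda$ by $1/\lambda$. This gives (4).
\end{proof}

\subsection{Linear factors only}

\begin{proposition}\label{prop.lines}
If $Z$ is a union of lines, it is {\rm(1)} or {\rm(2)}.
\end{proposition}

\begin{proof}
The domain $\Omega$ is a convex polygon with one side on each line, so it is a triangle or a
quadrilateral. In the second case each line has exactly two crossings, by
Proposition~\ref{prop.types}. These are the ends of its side. So opposite lines do not meet,
and $\Omega$ is a parallelogram.
\end{proof}

\begin{remark}
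As in \cite{BOZ}, ellipticity has served only to ensure that $\Delta$ has no zero in
$\Omega$. The density of $\mu$ has served only to ensure that its support is
$\overline\Omega$.
\end{remark}

\section{The bounded models}\label{sec.models}

\subsection{The (co)metrics}\label{sec.metrics}

Table~\ref{tab.g} gives one matrix $g$ for each curve of Table~\ref{tab.F}. These are
matrices of \cite[\S4]{BOZ}, up to constant factors and, in (10), an affine change of
coordinates.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{rllll}
\hline
     & $a$ & $b$ & $c$ & $\Delta/F$\\
\hline
(1)  & $x(1-x)$ & $-xy$ & $y(1-y)$ & $1$\\
(2)  & $1-x^2$ & $0$ & $1-y^2$ & $1$\\
(3)  & $1-x^2$ & $-xy$ & $1-y^2$ & $1$\\
(4)  & $1-x^2$ & $-2xy$ & $4\lambda(1-x^2+y)-4y(1+y)$ & $4$\\
(5)  & $x(1-x)$ & $2y(1-x)$ & $4y(x-y)$ & $4$\\
(6)  & $1+y-2x^2$ & $2x(1-y)$ & $4(2x^2-y-y^2)$ & $4$\\
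(7)  & $4x(1-x)$ & $2y(2-3x)$ & $4x-3x^2-9y^2$ & $4(4-3x)$\\
(8)  & $4x(1-x)$ & $6y(1-x)$ & $9(x^2-y^2)$ & $36$\\
(9)  & $4(x+y-2x^2)$ & $6(y+x^2-2xy)$ & $9(x^2+xy-2y^2)$ & $36$\\
(10) & $y-9x^2$ & $4x(4-3y)$ & $16(y-y^2+3x^2)$ & $16$\\
(11) & $9+6x-3x^2+y^2$ & $-2y(3+2x)$ & $9-6x+x^2-3y^2$ & $3$\\
\hline
\end{tabular}
\caption{The (co)metrics.}
\label{tab.g}
\end{table}

The fields $V_1,V_2$ are tangent to every component. For a vertical line this means that $a$
and $b$ vanish on it, and for a horizontal line that $b$ and $c$ do; both can be read from
the table. On the other components, substitution gives \eqref{eq.phi} with the following
data.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{rll@{\qquad}|rll}
 & \gamma & \phi & & \gamma & \phi\\ \hline
(1) & (t,1-t) & t(1-t) & (7) & (1-t^2,t-t^3) & 1-t^2\\
(3) & (\cos t,\sin t) & 1 & (8) & (t^2,t^3) & 1-t^2\\
(4) & (t,\sigma(1-t^2)),\ \sigma=-1,\lambda & 1-t^2 & (9) & (t^2,t^3) & (1-t)(1+2t)\\
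(5) & (t,t^2) & t(1-t) & (9) & (1-2t,1-3t) & t(3-8t)\\
(6) & (t,t^2) & 1-t^2 & (10) & \text{formula \eqref{eq.swallow}} & 1-t^2\\
(6) & (\pm t,2t-1) & 2t(1-t) & (11) & \text{formula \eqref{eq.deltoid}} & 1
\end{array}
\]
For the swallow tail, use $\dot y=4t\dot x$ and $\dot x^2=4-3y$. For the deltoid, the
parameter is $\theta$, and with $z=x+iy$ the matrix reads $\Ga(z,z)=12\bar z-4z^2$,
$\Ga(z,\bar z)=18-2z\bar z$. In these two cases \eqref{eq.phi} shows that $\Delta$, and hence
$F$, vanishes along $\gamma$, as stated in the proof of Proposition~\ref{prop.quartic}.

\subsection{The domains}

In every case, the real curve $F=0$ consists of a piecewise smooth Jordan curve and possibly
some unbounded arcs, which start from it and are otherwise disjoint from it and from each
other. This is clear for (1)--(9). For the swallow tail, $t=b/(4a)$ along $\gamma$, except at
the four real roots of $a\circ\gamma$. So $\gamma$ is injective apart from
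$\gamma(1)=\gamma(-1)$, it parametrizes the whole quartic, and real points come from real
$t$. For the deltoid, in polar coordinates,
\[
   F=27-18r^2-r^4+8r^3\cos3\vartheta,\qquad \partial_rF\le-4r(r-3)^2,
\]
so every ray from the origin meets the curve exactly once.

Hence $\R^2\setminus\{F=0\}$ has exactly one bounded component $\Omega$, the interior of the
Jordan curve. The determinant $\Delta$ has no zero in $\Omega$; for the nodal cubic, note
that $x<1$ there. So $g$ is positive definite on $\Omega$ as soon as $a>0$ and $F>0$ at one
point of $\Omega$. One can take
\begin{itemize}
\item the origin in (2), (3) and (11);
\item $(\frac12,\frac18)$ in (1) and (5);
\item $(0,\frac{\lambda-1}2)$ in (4), $(0,-\frac12)$ in (6), and $(0,\frac12)$ in (10);
\item $(\frac14,0)$ in (7), (8) and (9).
\end{itemize}
By Proposition~\ref{prop.red}(b), every one of these domains carries a solution.

It remains to tell the domains apart. The curve $Z$ is the Zariski closure of
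$\partial\Omega$, so it is determined by $\Omega$. The degrees of its components separate all
rows of Table~\ref{tab.F} except three pairs. The number of lines of $Z$ tangent to the
curved component separates (5) from (6), and (8) from (9). The real curve is unbounded in
(10) and bounded in (11). Finally, in the family (4), the areas enclosed between the two
sides and the chord joining the corners are in the ratio $|\lambda|\le1$, and $\Omega$ is
convex exactly when $\lambda\ge0$. So $\lambda$ is an affine invariant. This completes the
proof of Theorem~\ref{thm.main}. \qed

\end{document}
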